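\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}

\newcommand{\cT}{\mathcal T_p}
\newcommand{\cU}{\mathcal U_p}
\newcommand{\cE}{\mathcal E_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\PP}{\mathscr P}
\newcommand{\nr}[1]{\langle #1\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Classification of the Corrections to the Ergodic Theorem for the Pascal-Adic Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ denote the Pascal-adic map. Janvresse, de la Rue and Velenik showed that the renormalized corrections to the ergodic theorem along the towers of $T$ converge to a deformed Takagi curve, provided the observable $g$ depends on finitely many digits and a certain covariance does not vanish. We remove both assumptions. For every $g$ of bounded variation we find all limiting curves, along towers and along almost every orbit. They exist exactly when $g$ does not have the same mean for all Bernoulli measures. Along towers they lie in a two-dimensional space, and they leave the Takagi shape only in windows of bounded width, located by the zeros of a Hermite polynomial. We determine the optimal modulus of continuity for this description. For integrable $g$, we find the optimal approximation rate under which convergence of the covariances gives the Takagi limit.
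\end{abstract}

\section{Introduction}

\subsection{The Pascal-adic transformation and its columns}

The Pascal-adic transformation was introduced by Vershik \cite{V}; see also \cite{MP}. We follow the conventions of Janvresse, de la Rue and Velenik \cite{JRV}.

Let $x_1,x_2,\dots$ be the binary digits of $x\in X:=[0,1)$, and let $S_n(x):=x_1+\dots+x_n$. A binary word $w$ has length $|w|$ and contains $S(w)$ ones. For $y\in X$, we write $w\cdot y$ for the point whose digits are those of $w$ followed by those of $y$. Order the set $W_{n,k}$ of words of length $n$ with $k$ ones as follows: $w$ precedes $w'$ if $w$ has a $1$ at the last place where they differ. The ordered list $(w\cdot y)_{w\in W_{n,k}}$ is the \emph{column} $(n,k,y)$, and the union of these columns over $y$ is the \emph{tower} $\tau_{n,k}$.

The map $T$ sends each point of a column, except the last one, to the next point. It preserves the ergodic measures $\mu_s$, $0<s<1$, under which the digits are independent with mean $s$. Throughout, $p\in(0,1)$ is fixed and $q:=1-p$.

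For $g:X\to\mathbb R$, let $F_x^g$ be the linear interpolation of $j\mapsto\sum_{i<j}g(T^ix)$. The correction to the ergodic theorem and its renormalized version are
\[
\Phi^g_{x,\ell}(t):=\frac{F_x^g(t\ell)-tF_x^g(\ell)}{\ell}\quad(0\le t\le1),
\qquad \varphi^g_{x,\ell}:=\nr{\Phi^g_{x,\ell}}.
\]
Here $\nr\psi:=\psi/\|\psi\|$, $\nr0:=0$, and $\|\cdot\|$ is the uniform norm, in which all limits of curves are taken. The function $\Phi^g_{x,\ell}$ is linear in $g$, and
\begin{equation}\label{trivial}
\|\Phi^g_{x,\ell}\|\le\frac1\ell\sum_{i<\ell}|g(T^ix)|.
\end{equation}
When the orbit segment is the column $(n,k,y)$, we write $\Phi^g_{n,k,y}$ and $\varphi^g_{n,k,y}$. A sequence of columns is \emph{admissible} if $n\to\infty$ and $k/n\to p$, with no condition on $y$.

\subsection{A plane of Takagi-type functions}

Put $I_\emptyset:=[0,1]$, and cut each interval $I_u$ into a left part $I_{u1}$ and a right part $I_{u0}$, in proportions $p$ and $q$. Let $\Lambda_u$ be the tent function supported on $I_u$ and equal to $1$ at the cut. With $\sigma(u):=S(u)-p|u|$, define
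\[
\cT:=\sum_u|I_u|\,\Lambda_u,\qquad
\cU:=\sum_u\sigma(u)\,|I_u|\,\Lambda_u,\qquad
\cE:=\operatorname{span}(\cT,\cU).
\]
The sums run over all binary words. They converge uniformly, because tents of the same generation do not overlap. Summing over the words $1^j$, $j<i$, gives
\begin{equation}\label{values}
\cT(p^i)=ip^{i-1},\qquad \cU(p^i)=q\tbinom i2p^{i-1},
\end{equation}
so $\cE$ has dimension two.

The function $\cT$ is the self-affine function of \cite{JRV}, and $\mathcal T_{1/2}$ is twice Takagi's function. Up to constants and a change of variable, $\cT$ and $\cU$ are the first two derivatives of Lebesgue's singular function with respect to its parameter. Such derivatives were studied in \cite{HY,SS}.

The \emph{arc} of a function $\psi$ over an interval $I=[t_0,t_1]$, $t_0<t_1$, is
\[
\psi[I](t):=\psi(t_0+t|I|)-(1-t)\psi(t_0)-t\psi(t_1)\qquad(0\le t\le1).
\]

\subsection{Earlier work}

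Let $\PP_N$ be the partition of $X$ into $2^N$ dyadic intervals. Call $g$ \emph{dyadic} if it is $\PP_N$-measurable for some $N$, and set
\[
G(s):=\int g\,d\mu_s .
\]
The main theorem of \cite{JRV} (Theorem 2.5 there) states that $\varphi^g_{n,k,y}\to\pm\nr\cT$ along admissible sequences if $g$ is dyadic and $G'(p)\ne0$. The polynomial $P^g(p)$ of that paper equals $-pq\,G'(p)$. Its Section 4 finds a multiple of $\mathcal U_{1/2}$ in some examples with $G'(1/2)=0$, and raises two questions.
\begin{enumerate}
\item[(Q1)] Which other curves can occur when $G'(p)=0$?
\item[(Q2)] Does the theorem hold for a non-dyadic $g$ as soon as $\Cov_N:=\operatorname{cov}_{\mu_p}(g,S_N)$ has a nonzero limit?
\end{enumerate}

The study was continued by Minabutdinov \cite{M1} for Lebesgue measure, and by Lodkin and Minabutdinov \cite{LM} for all $p$. The latter proved that, for dyadic $g$ not cohomologous to a constant and almost every $x$, a subsequence of $\varphi^g_{x,\ell}$ tends to $\pm\nr\cT$. They also identified tower sums with Krawtchouk polynomials, whose expansions for $k=np+O(\sqrt n)$ are given in \cite{M2}. We use this idea, and claim no priority for special cases with dyadic $g$ that follow from those expansions. Our account of \cite{LM} follows \cite{M2,M3}.

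Tower averages of a dyadic function are also $U$-statistics, for which Hermite limits are classical \cite{RV}. Limiting curves have further been obtained for dyadic functions on polynomial adic systems \cite{M3}, and for weighted digit sums on the odometer \cite{M4}.

We answer (Q1) completely, for all functions of bounded variation. The answer to (Q2) is negative in general, and we find the exact regularity at which it becomes positive.

\section{Results}

Let $\osc_Ng(x)$ be the oscillation of $g$ on the atom of $\PP_N$ containing $x$. A bounded Borel function $g$ is \emph{$\gamma$-regular at $p$} if, for some compact interval $J\subset(0,1)$ with $p$ in its interior,
\[
\omega_N:=\sup_{s\in J}\int\osc_Ng\,d\mu_s=o(N^{-\gamma}).
\]
This holds, for instance, if $g$ has modulus of continuity $o(|\log\delta|^{-\gamma})$.

\begin{lemma}\label{smooth}
\textup{(a)} If $r\ge1$ is an integer and $g$ is $\frac{r+1}2$-regular at $p$, then $G$ is $C^r$ on $J$, and $G^{(r)}$ is $\frac12$-H\"older there.

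\textup{(b)} If $g$ is H\"older or of bounded variation, then $\omega_N$ decays exponentially and $G$ is analytic on $(0,1)$.
\end{lemma}

\subsection{Limits along the towers}

We say that $g$ has \emph{order} $d\ge1$ at $p$ if $G^{(d)}(p)$ is the first nonzero term of $G'(p),G''(p),\dots$ Put
\[
\gamma_1:=1,\qquad\gamma_d:=1+d/2\quad(d\ge2),\qquad \varsigma:=\operatorname{sign}G^{(d)}(p).
\]
For $d\ge2$, $\gamma_d$-regularity makes $G$ of class $C^{d+1}$ near $p$. The monic Hermite polynomial $\mathrm{He}_{d-1}$, for the weight $e^{-t^2/2}$, has simple real zeros $\xi_1>\dots>\xi_{d-1}$. Define
\[
\kappa_j(n):=np+\xi_j\sqrt{npq}+\delta_j,\qquad
\delta_j:=(q-p)\frac{\xi_j^2+2d+2}{6}+\frac{pq\,G^{(d+1)}(p)}{d\,G^{(d)}(p)},
\]
and
\[
Q_n(k):=\prod_{j=1}^{d-1}\bigl(k-\kappa_j(n)\bigr)\qquad(Q_n:=1\text{ if }d=1).
\]
Let $\Gamma(\xi):=\mathbb R$ for $\xi\ne0$, and let $\Gamma(0)$ be the closure of $\mathbb Z+p\mathbb Z$. We define a compact set of curves by $\cC:=\{-\varsigma\nr\cT\}$ if $d=1$, and otherwise by
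\[
\cC:=\{\pm\nr\cT\}\cup\bigcup_{j=1}^{d-1}
\Bigl\{(-1)^{j-1}\varsigma\,\nr{\cU-\lambda\cT}\ :\ \lambda+\delta_j\in\Gamma(\xi_j)\Bigr\}.
\]

\begin{theorem}\label{main}
Let $g$ be $\gamma_d$-regular and of order $d$ at $p$. Along every admissible sequence,
\begin{equation}\label{formula}
\Phi^g_{n,k,y}=\frac{pq\,G^{(d)}(p)}{(d-1)!\,n^d}
\Bigl(Q_n'(k)\,\cU-Q_n(k)\,\cT+o\bigl(|Q_n(k)|+|Q_n'(k)|\bigr)\Bigr).
\end{equation}
Moreover $\varphi^g_{n,k,y}-\psi_{n,k}\to0$, where $\psi_{n,k}:=-\varsigma\nr\cT$ if $d=1$, and otherwise
\[
\psi_{n,k}:=(-1)^{j-1}\varsigma\,\bigl\langle\cU-(k-\kappa_j(n))\,\cT\bigr\rangle,
\]
with $\kappa_j(n)$ a zero of $Q_n$ nearest to $k$. The set of all limits of $\varphi^g_{n,k,y}$ along admissible sequences is exactly $\cC$.
\end{theorem}

The theorem of \cite{JRV} is the case where $d=1$ and $g$ is dyadic. In general, the Takagi shape changes sign $d-1$ times as $k$ varies, each time within a window of bounded width.

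For $d\ge3$, the set $\cC$ is the whole unit circle of $\cE$, except when $d=4$ and $p$ is rational. For example, $g=(1-2x_1)(1-2x_2)(1-2x_3)$ has a continuum of limiting curves at $p=1/2$, found near $k=(n\pm\sqrt n)/2$. On the other hand, consider the curves of \cite[Section 4.1]{JRV} with values $i(i-1)\cdots(i-s)p^{i-s-1}$ at $p^i$. For $s\ge2$ they lie outside $\cE$, by \eqref{values}. Hence they are never limits for a dyadic function, as was suspected there.

\subsection{Limits along orbits}

The next result describes $\varphi^g_{x,\ell}$ for all large $\ell$, without passing to a subsequence.

\begin{theorem}\label{orbits}
Let $g$ be H\"older or of bounded variation, with $G$ not constant, so that $g$ has finite order at $p$. Put
\[
\mathcal A:=\{\nr{\psi[I]}:\ \psi\in\cC,\ I\subset[0,1]\text{ an interval}\}.
\]
For $\mu_p$-almost every $x$, the distance from $\varphi^g_{x,\ell}$ to $\mathcal A$ tends to $0$ as $\ell\to\infty$, and the set of cluster points of $(\varphi^g_{x,\ell})_{\ell\ge1}$ is exactly the closure of $\mathcal A$.
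\end{theorem}

\subsection{Functions of bounded variation}

For functions of bounded variation, the only case left is that of a constant $G$.

\begin{theorem}\label{flat}
Let $g$ be non-constant, right-continuous and of bounded variation, and suppose that $G$ is constant. Then $\binom nk\|\Phi^g_{n,k,y}\|=O(n\log n)$ uniformly in $k$ and $y$. The functions $\varphi^g_{n,k,y}$ have no cluster point along any admissible sequence. For $\mu_p$-almost every $x$, the sequence $(\varphi^g_{x,\ell})_{\ell\ge1}$ has no cluster point either.
\end{theorem}

\subsection{Integrable functions, and optimality}

We now turn to (Q2), with a hypothesis that involves only the measure $\mu_p$. Let $\Phi_n^g(x)$ be the correction along the column of level $n$ that contains $x$.

\begin{theorem}\label{Lone}
Let $g\in L^1(\mu_p)$ satisfy $\|g-E_{\mu_p}[g\,|\,\PP_N]\|_{L^1(\mu_p)}=o(1/N)$. Then $n\Phi_n^g$ converges in $\mu_p$-probability if and only if $\Cov_N$ converges. In that case the limit is $-(\lim_N\Cov_N)\,\cT$.
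\end{theorem}

The last theorem shows that $o$ cannot be replaced by $O$ in the hypotheses of Theorems \ref{main} and \ref{Lone}, for any $p$ and $d$. It also shows that Theorem \ref{flat}, which covers Lipschitz functions, fails for every smaller H\"older exponent.

\begin{theorem}\label{sharp}
\textup{(a)} For all $p$ and $d$, there is a function $g$ with modulus of continuity $O(|\log\delta|^{-\gamma_d})$ and $G(s)=(s-p)^d$, such that $\varphi^g_{n,k,y}$ has a limit outside $\cE$ along some admissible sequence.

\textup{(b)} For $d=1$, this function satisfies $\Cov_N\to pq$. Yet $n\Phi^g_n$ does not tend to $-pq\,\cT$ in probability, and $\nr{\Phi_n^g(x)}$ has a cluster point outside $\cE$ for $\mu_p$-almost every $x$.

\textup{(c)} Let $p=1/2$ and $0<a<1$. There is an $a$-H\"older function with $G\equiv0$ for which $\varphi^g_{n,k,y}$ has a nonzero limit along some admissible sequence.
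\end{theorem}

\section{Proofs}

We work along an admissible sequence, with $n$ large. Fix $\rho\in(\max(p,q),1)$ and put
\[
\eta:=|k/n-p|+n^{-1/2},\qquad L:=\lceil\log^2n\rceil .
\]
Thus $\eta\to0$, $1/n\le\eta^2$, and $\rho^L$ is smaller than any power of $1/n$. A pair $(m,l)$ is \emph{nearby} if $|m-n|\le2L$ and $|l-k|\le2L$. It then satisfies $l/m=k/n+O(\eta^{3/2})$. The positive constants $c,C$, and those implicit in $O(\cdot)$, do not depend on the column, on the nearby pair or on the word $u$.

\subsection{Tent expansion associated with a column}

Let $|u|\le L$. The points of the column $(n,k,y)$ whose digits $x_n,x_{n-1},\dots$ begin with $u$ are consecutive. They form a column of $\tau_{n_u,k_u}$, where $n_u:=n-|u|$ and $k_u:=k-S(u)$. We call it the \emph{subcolumn} $u$.

After time is divided by $\binom nk$, this subcolumn occupies an interval $\tilde I_u\subset[0,1]$. The interval $\tilde I_{u1}$ is the left part of $\tilde I_u$, in proportion $p_u:=k_u/n_u=p+O(\eta)$. In particular $1-\rho\le p_u\le\rho$ and $|\tilde I_u|\le\rho^{|u|}$. Let $\tilde\Lambda_u$ be the corresponding tents.

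For a polynomial $P$ of degree at most $m$, define the Bernstein coefficients by
\[
P(s)=\sum_lb_{m,l}(P)\,\pi^s_m(l),\qquad \pi_m^s(l):=\tbinom mls^l(1-s)^{m-l}.
\]
Let $f$ be $\PP_N$-measurable with $N\le m$, and let $P(s)=\int f\,d\mu_s$. Then $b_{m,l}(P)$ is the average $\av_{m,l}f$ of $f$ over any column of $\tau_{m,l}$. Conditioning $\mu_s$ on $S_m=l$ gives
\begin{equation}\label{density}
\av_{m,l}f=\int f\ \frac{\pi^s_{m-N}(l-S_N)}{\pi^s_m(l)}\,d\mu_s .
\end{equation}
We shall use the standard binomial estimates, valid for large $m$ and uniformly for $s$ in a compact subset of $(0,1)$:
\begin{equation}\label{binomial}
\pi_m^s(l)\le\frac C{\sqrt m},\qquad
|\pi^s_m(l)-\pi^s_m(l-1)|\le\frac Cm,\qquad
\pi^s_m(l)\ge\frac{c_B}{\sqrt m}\ \text{ if }|l-ms|\le B\sqrt m .
\end{equation}
Differentiating the Bernstein expansion gives
\begin{equation}\label{derivative}
b_{m-1,l-1}(P')=m\bigl(b_{m,l}(P)-b_{m,l-1}(P)\bigr).
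\end{equation}
If $\deg P<m$ and $0<l<m$, then also $b_{m,l}=\frac lmb_{m-1,l-1}+\frac{m-l}mb_{m-1,l}$. Hence, for $z\in\{0,1\}$,
\begin{equation}\label{step}
b_{m-1,l-z}(P)-b_{m,l}(P)=-\frac{z-l/m}{m-1}\,b_{m-2,l-1}(P').
\end{equation}

\begin{lemma}\label{tents}
Let $f$, which may depend on $n$, be $\PP_M$-measurable with $M\le n/4$. Let $P(s)=\int f\,d\mu_s$, and put
\[
D_u:=b_{n_u-2,k_u-1}(P'),\qquad
c_u:=-\frac{p_u(1-p_u)}{n_u-1}\,D_u,\qquad
\widehat\Phi:=\sum_{|u|<L}c_u|\tilde I_u|\,\tilde\Lambda_u .
\]
\textup{(a)} We have $\|\Phi^f_{n,k,y}-\widehat\Phi\|\le\rho^L\max_{|u|=L}\av_{n_u,k_u}|f|$.

\noindent\textup{(b)} Let $\alpha,\beta,\Sigma$ depend on the column, with $|\alpha|+|\beta|\le\Sigma$. If $c_u=\alpha+\beta\sigma(u)+o((1+|u|)\Sigma)$ uniformly for $|u|<L$, then $\widehat\Phi=\alpha\cT+\beta\cU+o(\Sigma)$.
\end{lemma}

\begin{proof}
The arc of $\Phi^f_{n,k,y}$ over $\tilde I_u$ is $|\tilde I_u|$ times the correction along the subcolumn $u$. Its value at $p_u$ is
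\[
|\tilde I_u|\,p_u\bigl(b_{n_u-1,k_u-1}(P)-b_{n_u,k_u}(P)\bigr)=c_u|\tilde I_u|,
\]
by \eqref{step}. So $\widehat\Phi$ is the linear interpolation of $\Phi^f_{n,k,y}$ at the endpoints of the $\tilde I_u$ with $|u|=L$. Now (a) follows from \eqref{trivial}.

For (b), each fixed $|\tilde I_u|\tilde\Lambda_u$ converges uniformly to $|I_u|\Lambda_u$. The terms with $|u|=i$ add up to $O((1+i)\rho^i\Sigma)$. We conclude by dominated convergence in $i$.
\end{proof}

Bernstein coefficients will be estimated by Taylor's formula.

\begin{lemma}\label{taylor}
Let $s=l/m$ and $\deg P\le m$. Then $b_{m,l}(P)=\sum_{i\le m}\nu_i\,P^{(i)}(s)/i!$, where $\nu_0=1$ and $|\nu_i|\le(i/m)^{i/2}$.
\end{lemma}

\begin{proof}
The formula holds with $\nu_i:=b_{m,l}((\cdot-s)^i)=\av_{m,l}\prod_{j\le i}(x_j-s)$. By symmetry, $\binom mi\nu_i$ is the coefficient of $\zeta^i$ in $\prod_{j\le m}(1+\zeta(w_j-s))$, for any $w\in W_{m,l}$. We have $\sum_j(w_j-s)=0$, $\sum_j(w_j-s)^2\le m/4$, and
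\begin{equation}\label{exp}
|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)\qquad(\zeta\in\mathbb C).
\end{equation}
So the product has modulus at most $e^{m|\zeta|^2/8}$. Cauchy's inequality on the circle $|\zeta|^2=4i/m$ gives $\binom mi|\nu_i|\le(m/i)^{i/2}$. Finally, $\binom mi\ge(m/i)^i$.
\end{proof}

\subsection{Proof of Lemma \ref{smooth}}

Let $g_N(w\cdot y):=g(w\cdot0)$ for $|w|=N$, and let $G_N(s):=\int g_N\,d\mu_s$. Then $|g-g_N|\le\osc_Ng$, so $G_N\to G$ on $J$ whenever $\omega_N\to0$.

(a) Let $f$ be $\PP_N$-measurable and $P(s)=\int f\,d\mu_s$. For $s\in J$ and $\zeta\in\mathbb C$,
\begin{equation}\label{product}
P(s+\zeta)=\int f\prod_{j\le N}\Bigl(1+\zeta\,\frac{x_j-s}{s(1-s)}\Bigr)d\mu_s .
\end{equation}
The variables $x_j-s$ are independent, bounded and centered. By \eqref{exp} and Hoeffding's lemma, the product has norm at most $e^{CN|\zeta|^2}$ in $L^{2r+2}(\mu_s)$. Let $a:=\frac{2r+2}{2r+1}$. H\"older's inequality, followed by Cauchy's inequality on $|\zeta|^2=i/N$, gives for all $i\ge0$ (with $0^0=1$)
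\[
|P^{(i)}(s)|/i!\le C^i\,i^{-i/2}N^{i/2}\,\|f\|_{L^a(\mu_s)}.
\]
We apply this to $f=g_{2N}-g_N$. It is bounded uniformly in $N$ and satisfies $|f|\le\osc_Ng$, so $\|f\|_{L^a(\mu_s)}\le C\omega_N^{1/a}\le CN^{-r/2-1/4}$. Thus, on $J$,
\begin{equation}\label{blocks}
|(G_{2N}-G_N)^{(i)}|/i!\le C^{i+1}i^{-i/2}N^{(i-r)/2-1/4}.
\end{equation}
Summing over the powers of two shows that $G$ is $C^r$ on $J$, and that
\[
|G^{(r)}(s)-G^{(r)}(s')|\le C\sum_{N=2^j}\min\bigl(N^{-1/4},N^{1/4}|s-s'|\bigr)\le C|s-s'|^{1/2}.
\]
We record two more consequences of \eqref{blocks}, using $\deg G_1\le1$. If $M$ is a power of two, then on $J$
\begin{align}
|G_M^{(i)}-G^{(i)}|&\le CM^{(i-r)/2-1/4}&&(i\le r),\label{low}\\
|G_M^{(i)}|/i!&\le C^{i+1}i^{-i/2}M^{(i-r)/2-1/4}&&(i>r).\label{high}
\end{align}

(b) For all complex $s$,
\[
G_{N+1}(s)-G_N(s)=\sum_{|w|=N}\bigl(g(w\cdot\tfrac12)-g(w\cdot0)\bigr)s^{S(w)+1}(1-s)^{N-S(w)}.
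\]
If $g$ has total variation $V$, its oscillations on the atoms of $\PP_N$ add up to at most $V$. Hence $\omega_N\le V\sup_{s\in J}\max(s,1-s)^N$, and the sum above has modulus at most $V\max(|s|,|1-s|)^{N+1}$. So $G_N$ converges locally uniformly on the convex domain
\[
\mathcal D:=\{s\in\mathbb C:\ |s|<1,\ |1-s|<1\}.
\]
If $g$ is $a$-H\"older, then $\omega_N\le C2^{-aN}$, and the sum has modulus at most $C2^{-aN}(|s|+|1-s|)^{N+1}$. Again $G_N$ converges locally uniformly on a complex neighborhood of $(0,1)$. \qed

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Put $r:=2\gamma_d-1$, so that $r=1$ if $d=1$ and $r=d+1$ otherwise. Let $\Pi$ be the Taylor polynomial of $G$ of degree $r$ at $p$. We first replace $g$ by a dyadic function, and $G$ by $\Pi$.

\begin{lemma}\label{reduce}
There is $c_0\in(0,1/4]$ with the following property. If $M$ is the largest power of two not exceeding $c_0n$, then $\|\Phi^g_{n,k,y}-\Phi^{g_M}_{n,k,y}\|\le C\omega_M$, and for nearby pairs
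\[
b_{m,l}(G_M^{(j)})=b_{m,l}(\Pi^{(j)})+O(\eta^{r-j+1/2})\qquad(1\le j\le r).
\]
\end{lemma}

\begin{proof}
By \eqref{trivial}, the norm is at most $\av_{n,k}\osc_Mg$. This is at most $C\omega_M$, by \eqref{density} and \eqref{binomial} with $s=k/n$.

Next apply Lemma \ref{taylor} to $(G_M-\Pi)^{(j)}$. By \eqref{high}, a term with $i+j>r$ is bounded by
\[
C_1^{i+1}(M/n)^{i/2}M^{(j-r)/2-1/4},
\]
where $C_1$ does not depend on $c_0$. Choose $c_0$ with $C_1\sqrt{c_0}\le1/2$. These terms then add up to $O(n^{(j-r)/2-1/4})=O(\eta^{r-j+1/2})$. By \eqref{low} and Lemma \ref{smooth}(a), a term with $i+j\le r$ is bounded by
\[
Cn^{-i/2}\bigl(n^{(i+j-r)/2-1/4}+|l/m-p|^{r-i-j+1/2}\bigr)=O(\eta^{r-j+1/2}).\qedhere
\]
\end{proof}

The numbers $K_i(m,l):=b_{m,l}((\cdot-p)^i)$ are normalized Krawtchouk polynomials. We need two terms of their expansion (compare \cite{M2}), with no restriction on the speed at which $l/m\to p$. Put $h_i(\varepsilon,v):=v^{i/2}\,\mathrm{He}_i(\varepsilon/\sqrt v)$, and $h_i:=0$ for $i<0$. These are polynomials in $(\varepsilon,v)$, homogeneous of degree $i$ in $(\varepsilon,\sqrt v)$. For $i\ge0$,
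\begin{equation}\label{hermite}
h_{i+1}=\varepsilon h_i-iv\,h_{i-1},\qquad\partial_\varepsilon h_i=ih_{i-1}.
\end{equation}

\begin{lemma}\label{kraw}
Let $\tilde h_i:=\binom i2h_{i-1}+\binom i3v\,h_{i-3}$. For fixed $i$ and nearby pairs,
\[
K_i(m,l)=h_i-\frac{q-p}m\,\tilde h_i+O(\eta^{i+2}),
\qquad\text{at }\ \varepsilon=\frac lm-p,\quad v=\frac{pq}m .
\]
\end{lemma}

\begin{proof}
Multiply $\prod_{j\le i}(x_j-p)$ by $\sum_{j\le m}(x_j-p)=m\varepsilon$ and average over a column of $\tau_{m,l}$. Since $(x_j-p)^2=(q-p)(x_j-p)+pq$, we get
\[
\Bigl(1-\frac im\Bigr)K_{i+1}=\Bigl(\varepsilon-\frac{i(q-p)}m\Bigr)K_i-iv\,K_{i-1},
\qquad K_0=1,\quad K_1=\varepsilon .
\]
Hence $K_i=O(\eta^i)$, and dropping the factor $1-i/m$ costs $O(\eta^{i+3})$. From \eqref{hermite} one checks that $\tilde h_{i+1}=\varepsilon\tilde h_i-iv\,\tilde h_{i-1}+ih_i$. The lemma follows by induction on $i$.
\end{proof}

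Write $Q:=Q_n(k)$, $Q':=Q_n'(k)$, and
\[
A:=\frac{G^{(d)}(p)}{(d-1)!},\qquad
\alpha:=-\frac{pqAQ}{n^d},\qquad
\beta:=\frac{pqAQ'}{n^d},\qquad
\Sigma:=|\alpha|+|\beta|.
\]

\begin{proposition}\label{coefficients}
We have $\Sigma\ge cn^{-\gamma_d}$. For $f=g_M$ and $|u|<L$, the coefficients of Lemma \ref{tents} satisfy
\[
c_u=\alpha+\beta\sigma(u)+O\bigl((1+|u|)\,\eta^{1/2}\,\Sigma\bigr).
\]
\end{proposition}

\begin{proof}
Note that $c_u=-\frac{pq}n(1+O(\eta))D_u$. If $d=1$, Lemma \ref{reduce} gives $D_u=G'(p)+O(\eta^{1/2})$, which is enough. Let $d\ge2$.

\emph{Step 1: the size of $\Sigma$.} Let $\kappa_j(n)$ be nearest to $k$. Put $\lambda:=k-\kappa_j(n)$ and $\tilde Q:=\prod_{i\ne j}(k-\kappa_i(n))$. The zeros of $Q_n$ are at least $c\sqrt n$ apart and lie within $C\sqrt n$ of $np$. So each factor of $\tilde Q$ has modulus at least $cn\eta$, and
\begin{equation}\label{factor}
Q=\lambda\tilde Q,\qquad Q'=\tilde Q+O(n^{-1/2}|Q|),\qquad\operatorname{sign}\tilde Q=(-1)^{j-1}.
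\end{equation}
Since $n\eta\le|\lambda|+C\sqrt n$, either $n\eta^2\le4C^2$ or $|\lambda|\ge n\eta/2$. In both cases $1+|\lambda|\ge cn\eta^2$. Therefore $|Q|+|Q'|\ge c(1+|\lambda|)|\tilde Q|\ge cn^{d-1}\eta^d$, and so
\begin{equation}\label{size}
\Sigma\ge c\,\eta^d/n\ge cn^{-\gamma_d}.
\end{equation}

\emph{Step 2: the empty word.} With $\theta:=G^{(d+1)}(p)/(d\,G^{(d)}(p))$, we have $\Pi'(s)=A\bigl((s-p)^{d-1}+\theta(s-p)^d\bigr)$. Lemma \ref{reduce} gives
\[
D_\emptyset=A\,(K_{d-1}+\theta K_d)(n-2,k-1)+O(\eta^{d+1/2}).
\]
From now on, $h_i$ is evaluated at $\varepsilon=k/n-p$ and $v=pq/n$. Passing from $(n,k)$ to $(n-2,k-1)$ changes $\varepsilon$ by $-(q-p)/n+O(\eta^3)$, and $v$ by $O(\eta^4)$. By Lemma \ref{kraw} and \eqref{hermite},
\[
D_\emptyset/A=(1+\theta\varepsilon)h_{d-1}-Z/n+O(\eta^{d+1/2}),
\]
where
\[
Z:=(q-p)\Bigl(\tbinom d2h_{d-2}+\tbinom{d-1}3v\,h_{d-4}\Bigr)+(d-1)pq\,\theta\,h_{d-2}.
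\]
Regard $Z$ as a polynomial in $\varepsilon$, of degree at most $d-2$. At the zero $\varepsilon=\xi_j\sqrt v$ of $h_{d-1}$, two applications of \eqref{hermite} give
\[
(d-2)(d-3)\,v\,h_{d-4}=(\xi_j^2-d+2)\,h_{d-2}.
\]
Hence $Z=\delta_j\,\partial_\varepsilon h_{d-1}$ at this zero, for each $j$. By Lagrange interpolation, $Z=\sum_j\delta_j\prod_{i\ne j}(\varepsilon-\xi_i\sqrt v)$. It follows that
\[
n^{1-d}Q=\prod_j\bigl(\varepsilon-\xi_j\sqrt v-\delta_j/n\bigr)=h_{d-1}-Z/n+O(\eta^{d+1}).
\]
As $\varepsilon Z/n=O(\eta^{d+1})$, we obtain
\begin{equation}\label{root}
D_\emptyset=(1+\theta\varepsilon)An^{1-d}Q+O(\eta^{d+1/2}).
\end{equation}

\emph{Step 3: the other words.} For every nearby pair, Lemmas \ref{reduce} and \ref{kraw} give
\[
b_{m,l}(G_M'')=A(d-1)h_{d-2}+O(\eta^{d-3/2})=An^{2-d}Q'+O(\eta^{d-3/2}).
\]
Apply \eqref{step} to $G_M'$ at $(n_u-2,k_u-1)$, and use $1/n\le\eta^2$. For $z\in\{0,1\}$ we get
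\[
D_{uz}-D_u=-(z-p)An^{1-d}Q'+O(\eta^{d+1/2}).
\]
Summing over the letters of $u$ and using \eqref{root},
\[
D_u=An^{1-d}\bigl(Q-\sigma(u)Q'\bigr)+O\bigl(\eta\,n^{1-d}|Q|+(1+|u|)\eta^{d+1/2}\bigr).
\]
Together with \eqref{size}, this proves the proposition.
\end{proof}

We can now finish the proof of the theorem. We have $\omega_M=o(n^{-\gamma_d})=o(\Sigma)$ and $\rho^L=o(\Sigma)$. So Lemmas \ref{tents} and \ref{reduce} and Proposition \ref{coefficients} give $\Phi^g_{n,k,y}=\alpha\cT+\beta\cU+o(\Sigma)$, which is \eqref{formula}.

Put $\tilde\beta:=pqA\tilde Q/n^d$ if $d\ge2$, and $\tilde\beta:=0$ if $d=1$. By \eqref{factor}, the function $\Psi:=\alpha\cT+\tilde\beta\,\cU$ satisfies
\begin{equation}\label{Psi}
\tilde\beta-\beta=O(n^{-1/2}\Sigma),\qquad\nr\Psi=\psi_{n,k}\in\cC .
\end{equation}
Since $\cT$ and $\cU$ are linearly independent, $\|\Psi\|\ge c\Sigma$. Hence $\varphi^g_{n,k,y}-\psi_{n,k}\to0$, and all limits lie in the compact set $\cC$.

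For the converse, apply Lemma \ref{recurrence} of the appendix to $\xi=0$ and to each $\xi_j$, with all rational intervals and all words. If the digits $x_n,x_{n-1},\dots$ begin with $u$, the relative height of $x$ in its column lies in $\tilde I_u$, which tends to $I_u$. Thus $\mu_p$-almost every $x$ has the following property.
\begin{itemize}
\item[$(*)$] For all $\psi\in\cC$ and $t_0\in[0,1]$, there is a sequence of levels $n$ along which $\psi_{n,S_n(x)}\to\psi$ and the relative height of $x$ in its column tends to $t_0$.
\end{itemize}
For $d\ge2$, the curves $\pm\nr\cT$ are obtained by letting $\lambda\to\pm\infty$, because the set of pairs $(\psi,t_0)$ that can be reached is closed. In particular every element of $\cC$ is a limit. \qed

\subsection{Proof of Theorem \ref{orbits}}

We first place an orbit segment inside a column that is not much longer.

\begin{lemma}\label{segment}
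For $\mu_p$-almost every $x$ and all large $\ell$, the segment $x,\dots,T^{\ell-1}x$ lies in a column $(n,k,y)$ with $|k/n-p|\le n^{-1/3}$ and $\ell\ge cn^{-2}\binom nk$. Moreover $n\to\infty$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $\ell_n(x)$ count the points of the level $n$ column of $x$ that do not precede $x$. Given $S_n$, it is uniform on $\{1,\dots,\binom n{S_n}\}$. By the Borel--Cantelli lemma, almost surely $\ell_n>n^{-2}\binom n{S_n}$ and $|S_n/n-p|\le n^{-1/3}$ for all large $n$. Take the least $n$ with $\ell_n\ge\ell$. Then $2^n\ge\ell>\ell_{n-1}\ge cn^{-2}\binom n{S_n}$.
\end{proof}

Take such a column, and keep the notation of Section \ref{mainproof}. The segment occupies an interval $I$ with $|I|\ge cn^{-2}$, and $\varphi^g_{x,\ell}=\nr{\Phi^g_{n,k,y}[I]}$. Let $\widehat\Psi$ be the sum of the terms with $|u|<L$ in the tent series of $\Psi$. By Lemma \ref{smooth}(b), $\omega_M$ is exponentially small. So $\|\Phi^g_{n,k,y}-\widehat\Phi\|$ and $\|\Psi-\widehat\Psi\|$ are smaller than any power of $1/n$.

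Let $\chi$ be the homeomorphism of $[0,1]$ that maps $\tilde I_w$ affinely onto $I_w$ for each word $w$ of length $L$. Its slopes are $1+O(L\eta)$. The slope of $\widehat\Phi$ on $\tilde I_w$ is a sum, over the proper prefixes $u$ of $w$, of terms $c_u/p_u$ or $-c_u/(1-p_u)$. The slope of $\widehat\Psi$ on $I_w$ is the same sum, with $\alpha+\tilde\beta\sigma(u)$ in place of $c_u$ and $p$ in place of $p_u$. By Proposition \ref{coefficients} and \eqref{Psi}, these slopes are $O(L^2\Sigma)$ and differ by $O(L^2\eta^{1/2}\Sigma)$.

Thus $\widehat\Phi-\widehat\Psi\circ\chi$ has Lipschitz constant $O(L^3\eta^{1/2}\Sigma)$. On $I$, the map $\chi$ is within $O(L\eta|I|)$ of the increasing affine map onto $I':=\chi(I)$. Therefore
\begin{equation}\label{arcs}
\|\Phi^g_{n,k,y}[I]-\Psi[I']\|=O\bigl(L^3\eta^{1/2}\,\Sigma\,|I|\bigr).
\end{equation}

We next bound $\|\Psi[I']\|$ from below. The interval $I'$ contains some $I_u$ with $|I_u|\ge c|I'|$: take the largest one that contains the midpoint of $I'$ and has length at most $|I'|/2$. We have
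\[
|\alpha+\tilde\beta\sigma(u)|\,|I_u|=|\Psi[I_u](p)|\le2\|\Psi[I']\|,
\]
and the same holds for $u1$. Since $\sigma(u1)-\sigma(u)=q$ and $|\sigma(u)|\le|u|$, we get
\begin{equation}\label{lower}
\|\Psi[I']\|\ge c\,\frac{(|\alpha|+|\tilde\beta|)\,|I'|}{1+\log(1/|I'|)} .
\end{equation}
The right side is at least $c\Sigma|I|/\log n$. As $\eta\le2n^{-1/3}$, \eqref{arcs} yields
\[
\varphi^g_{x,\ell}-\nr{\psi_{n,k}[I']}\to0 .
\]
This proves the first assertion, and shows that all cluster points lie in the closure of $\mathcal A$.

Conversely, the proof of \eqref{lower} applies to every element of $\cE$. So $\psi[I]\ne0$ for $\psi\in\cC$, and $\nr{\psi[I]}$ is continuous in $(\psi,I)$. Let $\psi\in\cC$ and $I=[t_0,t_1]$ with $t_1<1$. Choose levels $n$ as in $(*)$, and take $\ell=\lfloor|I|\binom n{S_n(x)}\rfloor$. Theorem \ref{main} gives $\varphi^g_{x,\ell}\to\nr{\psi[I]}$. The set of cluster points is closed, so it contains the closure of $\mathcal A$. \qed

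\subsection{Proof of Theorem \ref{flat}}

Subtracting a constant, we may assume that $G\equiv0$. Let $V$ be the total variation of $g$, and put
\[
H_{n,k}:=\sum_{w\in W_{n,k}}g(w\cdot0),\qquad H_n(\zeta):=\sum_kH_{n,k}\,\zeta^k .
\]
The points of a column of $\tau_{n,k}$ lie in distinct atoms of $\PP_n$. So, as in the Denjoy--Koksma inequality, the sum of $g$ over any such column is within $V$ of $H_{n,k}$.

\begin{lemma}\label{periodic}
For $0\le k\le n$, we have $|H_{n+2,k+1}-H_{n,k}|\le C$ and $|H_{n,k}|\le C\log(n+2)$.
\end{lemma}

\begin{proof}
Let $|\zeta|=1$. Then $H_{n+1}=(1+\zeta)H_n+V_n$, where
\[
V_n(\zeta):=\sum_{|w|=n}\bigl(g(w\cdot\tfrac12)-g(w\cdot0)\bigr)\zeta^{S(w)+1},\qquad|V_n|\le V .
\]
If $|1+\zeta|<1$, iteration gives $|H_n|\le C/(1-|1+\zeta|)$.

If $|1+\zeta|>1$, then $s:=\zeta/(1+\zeta)$ lies in $\mathcal D$. There $G_n$ tends to the analytic continuation of $G$, which is $0$. Since $G_n(s)=(1+\zeta)^{-n}H_n(\zeta)$, we obtain
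\[
H_n=-\sum_{m\ge n}(1+\zeta)^{n-1-m}V_m,\qquad|H_n|\le\frac V{|1+\zeta|-1}.
\]
On the unit circle, $|1+\zeta+\zeta^2|=\bigl||1+\zeta|^2-1\bigr|$. Hence $|(1+\zeta+\zeta^2)H_n|\le C$ on the whole circle. It follows that
\[
H_{n+2}-\zeta H_n=(1+\zeta+\zeta^2)H_n+(1+\zeta)V_n+V_{n+1}
\]
is bounded on the circle, uniformly in $n$. So are its coefficients, which is the first claim.

Iteration also gives $|H_n|\le Cn$ when $|1+\zeta|\le1+1/n$ and $n\ge1$. Thus $|H_n|\le C\min(n,|1+\zeta+\zeta^2|^{-1})$ on the circle. Integrating gives the second claim.
\end{proof}

An initial segment of a column of level $n$ is a union of at most $n+1$ columns of levels at most $n$. This gives the bound $O(n\log n)$.

By Lemma \ref{segment}, the two remaining assertions follow from a single one. Consider orbit segments of length $\ell\ge cn^{-2}\binom nk$ inside an admissible sequence of columns. We claim that their renormalized corrections cannot converge.

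Suppose that they converge to $\varphi$. Let $F$ be the interpolated ergodic sum along the segment, and let $R:=\max_t|F(t\ell)-tF(\ell)|$. As $g$ is right-continuous and not constant, there are two dyadic intervals on which its values are separated by some $\delta>0$. The segment contains a subcolumn $u$ with $|u|=O(\log n)$, so it visits both intervals when $n$ is large. Hence $R>0$, and the renormalized correction varies by at least $\delta/(2R)$ over some interval of length $1/\ell$. Uniform convergence forces $R\to\infty$.

After passing to a subsequence, the functions $t\mapsto F(t\ell)/(R+|F(\ell)|)$ converge uniformly to
\[
\Xi(t)=a\varphi(t)+bt,\qquad a\ge0,\quad a+|b|=1 .
\]
Since $\|\varphi\|=1$ and $\varphi(0)=\varphi(1)=0$, we have $\Xi(0)=0$ and $\Xi\not\equiv0$. Let $\varpi$ be the modulus of continuity of $\Xi$.

Fix $\epsilon\in(0,1)$ and an integer $i\ge1$. Cut the column into maximal subcolumns with at most $\epsilon\ell$ points. Each of them has depth $|u|=O(\log n)$ and at least $(1-\rho)\epsilon\ell$ points. By Lemma \ref{periodic}, the sums of $g$ over the subcolumns $u$ and $u(10)^i$ differ by $O(i)=o(R)$. The second subcolumn lies inside the first and has at most $\rho^{2i}\ell$ points.

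An initial part of the segment consists of at most $1/((1-\rho)\epsilon)$ of the maximal subcolumns, together with two pieces of length at most $\epsilon\ell$. In the limit,
\[
\|\Xi\|\le2\varpi(\epsilon)+\frac{\varpi(\rho^{2i})}{(1-\rho)\epsilon}.
\]
Letting $i\to\infty$ and then $\epsilon\to0$ gives $\Xi\equiv0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{Lone}}

Here $\|\cdot\|_1$ is the norm of $L^1(\mu_p)$. Let $\bar g_N:=E_{\mu_p}[g\,|\,\PP_N]$ and $\bar G_N(s):=\int\bar g_N\,d\mu_s$. By \eqref{product}, $\Cov_N=pq\,\bar G_N'(p)$. For $N$ a power of two, put
\[
f_N:=\bar g_{2N}-\bar g_N,\qquad\Delta_N:=\bar G_{2N}-\bar G_N,\qquad\epsilon_N:=N\|f_N\|_1\to0 .
\]
Let $M$ and $M'$ be the largest powers of two not exceeding $n/4$ and $\sqrt n$ respectively. The conditional measures of $\mu_p$ on columns are uniform, so \eqref{trivial} gives
\[
\int\|\Phi_n^g-\Phi_n^{\bar g_M}\|\,d\mu_p\le\|g-\bar g_M\|_1=o(1/n).
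\]
By Chebyshev's inequality, it suffices to study $f=\bar g_M$ on columns with $|k-np|\le B\sqrt n$, for each fixed $B$. Constants may now depend on $B$. By \eqref{density} and \eqref{binomial} with $s=p$, the error in Lemma \ref{tents}(a) is $O(\rho^L\|g\|_1)$. Let $(m,l)$ be a nearby pair.

For $M'\le N<M$, formulas \eqref{derivative}, \eqref{density} and \eqref{binomial} give
\[
b_{m,l}(\Delta_N')=(m+1)(\av_{m+1,l+1}f_N-\av_{m+1,l}f_N)=O(\sqrt n\,\|f_N\|_1).
\]
For $N<M'$, \eqref{product} gives $|\Delta_N^{(i)}(p)|\le(CN)^i\|f_N\|_1$. Since $|l/m-p|\le C/\sqrt n\le C/N$, the same bound holds between $p$ and $l/m$, up to a constant factor. Lemma \ref{taylor} then yields
\[
b_{m,l}(\Delta_N')=\Delta_N'(p)+O(N^2n^{-1/2}\|f_N\|_1).
\]
As $\bar G_1'$ is constant, summing over $N$ gives
\[
b_{m,l}(\bar G_M')=\bar G'_{M'}(p)+O\Bigl(\sum_{N=2^j}\epsilon_N\min\Bigl(\frac N{\sqrt n},\frac{\sqrt n}N\Bigr)\Bigr)=\bar G'_{M'}(p)+o(1).
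\]
By Lemma \ref{tents}, we conclude that in probability
\[
n\Phi_n^g=-\Cov_{M'}\cT+o(1+|\Cov_{M'}|).
\]
Thus $n\Phi_n^g$ converges in probability if and only if $\Cov_N$ converges along the powers of two, and the limit is as stated. Finally, if $N$ is a power of two and $N\le N'<2N$, then $|\Cov_{N'}-\Cov_N|\le N'\|\bar g_{N'}-\bar g_N\|_1\to0$. \qed

\medskip
For any $1$-regular $g$, the proof of Theorem \ref{main} with $r=1$ gives $n\Phi^g_{n,k,y}\to-pq\,G'(p)\cT$, even if $G'(p)=0$. Comparing with Theorem \ref{Lone}, we see that $\Cov_N\to pq\,G'(p)$. For these functions, the answer to (Q2) is therefore positive along every admissible sequence.

\subsection{Proof of Theorem \ref{sharp}}

We perturb a smooth function at a sparse sequence of levels. This is a quantitative form of an idea from \cite[Section 4.2]{JRV}. For $m\ge2$, let
\[
\phi_m(x):=(x_m-x_{m-1})\sin^2(2^m\pi x).
\]
This function is bounded by $1$ and has Lipschitz constant at most $2^m\pi$. Exchanging $x_{m-1}$ and $x_m$ shows that its sum over each column of level $m$ is zero. Hence $\int\phi_m\,d\mu_s=0$ for all $s$, and
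\begin{equation}\label{old}
\|\Phi^{\phi_m}_{n,k,y}\|\le2^m\big/\tbinom nk\qquad(n\ge m).
\end{equation}
Let $\Theta$ be the tent supported on $[p^2,1-q^2]$ with its peak at $p$ and height $pq$. The function $\phi_n$ equals $0$, $\sin^2(\pi y)$, $-\sin^2(\pi y)$, $0$ on the subcolumns $11$, $10$, $01$, $00$ respectively. So, along admissible sequences,
\begin{equation}\label{new}
\Phi^{\phi_n}_{n,k,y}=\sin^2(\pi y)\,\Theta+o(1).
\end{equation}
Since $\Theta(p^i)=0$ for all $i\ge2$, \eqref{values} shows that $\Theta\notin\cE$. Put $n_j:=j!$ for $j\ge2$.

(a) Expanding $x^m$ in digits shows that $\int x^m\,d\mu_s$ is a polynomial in $s$ of degree exactly $m$. So there is a polynomial $g_*$ with $\int g_*\,d\mu_s=(s-p)^d$; for $d=1$ we take $g_*(x)=x-p$. With $\gamma=\gamma_d$, let
\[
g:=g_*+\sum_jn_j^{-\gamma}\phi_{n_j}.
\]
Then $G(s)=(s-p)^d$. If $|x-x'|\le2^{-N}$, splitting the sum at $n_j=N/2$ gives $|g(x)-g(x')|=O(N^{-\gamma})$.

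Consider an admissible sequence with $n=n_j$. The terms of index below $j$ contribute an exponentially small amount, by \eqref{old}. Those of index above $j$ contribute $o(n^{-\gamma})$, by \eqref{trivial}. So \eqref{new} gives
\begin{equation}\label{perturbed}
n^\gamma\Phi^g_{n,k,y}=n^\gamma\Phi^{g_*}_{n,k,y}+\sin^2(\pi y)\,\Theta+o(1).
\end{equation}
Take $y=1/2$. Take $k=\lfloor np\rfloor$ if $d=1$, and $k=\lfloor\kappa_1(n)\rfloor$ otherwise. Then $|Q_n(k)|+|Q_n'(k)|=O(n^{d-\gamma})$. By \eqref{formula}, a subsequence of $n^\gamma\Phi^{g_*}_{n,k,y}$ converges to some $\psi\in\cE$. Along it, $\varphi^g_{n,k,y}\to\nr{\psi+\Theta}\notin\cE$.

(b) The covariance of $\phi_m$ and $S_N$ vanishes for $N\le m-2$ by independence, and for $N\ge m$ by symmetry. For $N=m-1$ it has modulus at most $1$. Hence $\Cov_N=pq(1-2^{-N})+o(1)$.

Let $y_j$ be the fractional part of $2^{n_j}x$. By \eqref{perturbed}, almost surely
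\[
n_j\Phi^g_{n_j}(x)=-pq\,\cT+\sin^2(\pi y_j)\,\Theta+o(1).
\]
The events $y_j\in[1/2,3/4)$ are independent and have probability $pq$. On them, $\sin^2(\pi y_j)\ge1/2$. Both remaining assertions follow.

(c) Let $g:=\sum_j2^{-an_j}\phi_{n_j}$. Then $G\equiv0$. The function $g$ is $a$-H\"older, because $\sum_m2^{-am}\min(2,\pi2^{m-N})\le C2^{-aN}$. Take $n=n_j$, $k=n/2$ and $y=1/2$. Since $\binom nk\ge2^n/(n+1)$ and $n_{j-1}=o(n)$, the estimates \eqref{trivial}, \eqref{old} and \eqref{new} give $2^{an}\Phi^g_{n,k,y}\to\Theta$. \qed

\section{Open problems}

\subsection{Functions with constant mean}

A dyadic function with constant $G$ is cohomologous to a constant, with a bounded transfer function \cite{JRV}. For functions of bounded variation, Theorem \ref{flat} gives only the bound $O(n\log n)$, and we do not know whether a measurable transfer function must exist. We have also not classified the limits for H\"older functions with constant $G$, which can exist by Theorem \ref{sharp}(c).

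\subsection{Other transformations}

The polynomial adic systems of \cite{M3} also carry a one-parameter family of ergodic measures. Do their limiting curves along towers always lie in a two-dimensional space? Our proof rests on the exact identity \eqref{step}, for which a substitute would be needed.

\appendix
\section{A recurrence property of the random walk}

\begin{lemma}\label{recurrence}
Let $\xi\in\mathbb R$, let $U$ be a bounded open interval meeting $\Gamma(\xi)$, and let $u$ be a word. Then $\mu_p$-almost surely, infinitely many of the following events occur:
\[
\Omega_n:=\bigl\{S_n-np-\xi\sqrt{npq}\in U,\quad x_nx_{n-1}\cdots x_{n-|u|+1}=u\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of $n$ for which $U+np+\xi\sqrt{npq}$ contains an integer. This set has positive lower density. Indeed, if $\xi=0$, the sequence $-np$ is equidistributed in the compact group $\Gamma(0)/\mathbb Z$. If $\xi\ne0$, Weyl's criterion applies, because for each integer $h\ne0$
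\[
\sum_{n\le N}\exp\bigl(2\pi ih(np+\xi\sqrt{npq})\bigr)=O(\sqrt N).
\]
This bound follows by summation by parts if $hp\notin\mathbb Z$, and by comparison with an integral if $hp\in\mathbb Z$.

By \eqref{binomial} applied to $S_{n-|u|}$, we have $\mu_p(\Omega_n)\ge c/\sqrt n$ for large $n\in\mathcal N$. For $m<n$, the event $\Omega_m\cap\Omega_n$ confines each of $S_m$ and $S_n-S_m$ to a bounded number of values. So $\mu_p(\Omega_m\cap\Omega_n)\le C/\sqrt{m(n-m)}$. Thus, for large $N$,
\[
\sum_{n\le N}\mu_p(\Omega_n)\ge c\sqrt N,\qquad\sum_{m,n\le N}\mu_p(\Omega_m\cap\Omega_n)\le CN .
\]
The Kochen--Stone inequality \cite{KS} states that, when $\sum_n\mu_p(\Omega_n)=\infty$,
\[
\mu_p(\limsup_n\Omega_n)\ge\limsup_N\frac{\bigl(\sum_{n\le N}\mu_p(\Omega_n)\bigr)^2}{\sum_{m,n\le N}\mu_p(\Omega_m\cap\Omega_n)} .
\]
Hence $\limsup_n\Omega_n$ has positive measure. It is invariant under finite permutations of the digits, so it has measure one by the Hewitt--Savage law.
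\end{proof}

\end{document}
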